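\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gtimes}{\mathbin{\hat{\otimes}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{BottThm}[thm]{Bott Periodicity Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[On Euler Classes and $K$-theory for Fredholm Manifolds]
{On Euler Classes and the $K$-theory of Fredholm Manifolds}
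\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 46L80, 58B05, 58B15}
\keywords{$C^*$-algebra, Fredholm manifold, Euler class, slant product, $K$-homology, Poincar\'e duality}

\begin{document}

\begin{abstract}
Dumitra\c scu and Trout attached a $C^*$-algebra $\A(M,g,\F)$ to a Riemannian Fredholm manifold $(M,g)$ with an augmented Fredholm filtration $\F$. For $M$ with a $\Spin_q$-structure, they identified its $K$-theory, up to a shift in degree, with the topological $K$-theory and the compactly supported $K$-homology of $M$. We give a short proof in which both isomorphisms come from one construction: the slant product with the Euler class of a vector field pointing away from the diagonal. The argument rests on Bott periodicity and the five lemma, and presupposes neither a Thom isomorphism nor Poincar\'e duality. It also shows that the identification of the $K$-theory of $\A(M,g,\F)$ with $K$-homology needs no spin hypothesis.
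\end{abstract}

\maketitle

\section{Introduction}

A Fredholm manifold is a Hilbert manifold whose coordinate changes have derivatives of the form ``identity plus compact''. It is not locally compact, so its $K$-theory cannot be defined by functions vanishing at infinity. It can, however, be approximated by finite-dimensional submanifolds \cite{Muk70}, and this is the basis of the construction studied here.

We begin in finite dimensions. A Riemannian $n$-manifold $X$ has two associated $C^*$-algebras,
\[
C_0(X)\qquad\text{and}\qquad \A(X)=\S\gtimes C_0(X,\Cliff(TX)),
\]
where $\S=C_0(\R)$ is graded by parity. If $X$ is a hypersurface with trivial normal bundle in $X'$, a tubular neighborhood gives a Gysin map $K^i(X)\to K^{i+1}(X')$. It also gives a $*$-homomorphism $\A(X)\to\A(X')$, modeled on the Bott map of Higson, Kasparov and Trout \cite{HKT98}.

Now let $M$ be a Fredholm manifold with Riemannian metric $g$. An augmented Fredholm filtration $\F$ is a suitable chain $M_k\subset M_{k+1}\subset\cdots\subset M$ of such hypersurfaces, with chosen tubular neighborhoods (see Section 4). Dumitra\c scu and Trout \cite{DT06} form the limits
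\[
\A(M,g,\F)=\varinjlim\A(M_n),\qquad K^{\infty-j}(M,\F)=\varinjlim K^{n-j}(M_n),
\]
and compare them with the compactly supported $K$-homology $K^c_j(M)$. We prove the following.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a smooth Riemannian Fredholm manifold, let $\F$ be any augmented Fredholm filtration of $M$, and let $j=0,1$.
\begin{enumerate}
\item[(i)] There is an isomorphism $K^c_j(M)\cong K_{j+1}(\A(M,g,\F))$.
\item[(ii)] If $M$ has an oriented Riemannian $q$-structure, $1\le q\le\infty$, with a $\Spin_q$-structure, then
\[
K^{\infty-j}(M,\F)\cong K_{j+1}(\A(M,g,\F))\cong K^c_j(M).
\]
\end{enumerate}
\end{thm}

Part (ii) is the main theorem of \cite[Thm 1.1]{DT06}, and part (i) removes the spin hypothesis from one of its isomorphisms. The original proof passes from $\A(M_n)$ to $C_0(M_n)$ by spinor Morita equivalences in even dimensions. It matches the connecting maps using Trout's Thom isomorphism theorem \cite{Tro03} and the transitivity of Gysin maps. It then applies finite-dimensional Poincar\'e duality \cite{Ren03}, together with its naturality, and reaches $K_j^c(M)$ through $KK$-theory for pro-$C^*$-algebras.

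None of these results is needed if one starts from $K$-homology. Each point $y\in M_n$ has a Bott element, given by a vector field $v$ pointing away from $y$. Letting $y$ vary and taking slant products gives a map out of $K^c_j(M_n)$. In a tubular neighborhood $M_n\times\R$, the field pointing away from $y$ is $v\oplus t$, and replacing $v$ by $v\oplus t$ is exactly what the connecting map does. So our map commutes with the connecting maps. It is bijective for a coordinate box by Bott periodicity, and in general by the five lemma. The same argument serves for $\A(M_n)$ and for $C_0(M_n)$, in every dimension.

Besides standard algebraic topology, we use Bott periodicity for $\R^n$, the existence and multiplicativity of the Atiyah--Bott--Shapiro class, and the formal properties of the slant product. A theorem of Palais is used to interpret the spin hypothesis. From \cite{DT06} we take only definitions.

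The ingredients have a history. Our diagonal class is a version of Kasparov's local dual Dirac element \cite[\S4]{Kas88}, and Theorem \ref{thm:dual}, which we prove in full, is a known form of Poincar\'e duality; see \cite{Kas88,Ren03,EM10}. Duality by slant product with a diagonal class is classical \cite[Ch.~6]{Spa66}. So is the Mayer--Vietoris induction \cite[\S5]{BT82}, which Trout also uses in \cite{Tro03}. Bott homomorphisms centered at the points of an infinite-dimensional space appear in Gong, Wu and Yu \cite{GWY21}, and in local form in Takata \cite{Tak20}. The closest recent work is \cite{Tak26}. There Takata maps the geometric $K$-homology of certain Hilbert manifolds to the $K$-theory of a different algebra, of Gong--Wu--Yu type, and proves that this map is nonzero in some cases. Our contribution is to show that one elementary construction handles both direct systems of \cite{DT06}, connecting maps included.

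\section{Clifford $C^*$-algebras and Euler Classes}

Throughout, locally compact spaces are Hausdorff and second countable, and degrees are taken modulo $2$. As in \cite{DT06}, gradings are ignored when we take $K$-theory. For locally compact $Z$ we write $K^i(Z)=K_i(C_0(Z))$ and $K_j(Z)=KK^j(C_0(Z),\C)$. A spin structure includes an orientation.

Let $E\to Z$ be a Euclidean vector bundle of rank $n$. We treat two cases side by side, each with an algebra $B(Z)$ and a degree $d$.
\begin{enumerate}
\item[(A)] $B(Z)=\S\gtimes C_0(Z,\Cliff(E))$ and $d=1$.
\item[(T)] $E$ has a spin structure, $B(Z)=C_0(Z)$ and $d=n$.
\end{enumerate}
Subsets of $Z$ carry the restricted bundle, and $Z\times\R$ carries $E\oplus\R$. In both cases $B(Z)$ is separable and nuclear. An open set $Z'\subset Z$ gives an exact sequence
\[
0\to B(Z')\to B(Z)\to B(Z\setminus Z')\to0,
\]
whose maps are extension by zero and restriction.

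Call a continuous section $v$ of $E$ \emph{proper} if $|v|:Z\to[0,\infty)$ is a proper map. Let $\xi$ be the coordinate function on $\R$, viewed as an odd unbounded multiplier of $\S$. In case (A), a proper section defines a graded $*$-homomorphism
\[
\beta_v:\S\to B(Z),\qquad f\mapsto f(\xi\gtimes1+1\gtimes v).
\]
Since $\xi$ and $v$ anticommute, it sends the generators $e^{-\xi^2}$ and $\xi e^{-\xi^2}$ of $\S$ to $e^{-\xi^2-|v|^2}$ and $(\xi+v)e^{-\xi^2-|v|^2}$.

\begin{BottThm}[{\cite[Thm 2.6]{HKT98}}]\label{thm:bott}
For the section $v(x)=x$ of the trivial rank $n$ bundle over $\R^n$, the map $\beta_v:\S\to\A(\R^n)$ is an isomorphism on $K$-theory.
\end{BottThm}

Write $t$ for this section when $n=1$. In case (A), put
\[
\Psi=\beta_t\gtimes\id:B(Z)\to\A(\R)\gtimes C_0(Z,\Cliff(E))=B(Z\times\R).
\]
Evaluating on the two generators gives, as in \cite{HKT98},
\begin{equation}\label{eq:prod}
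\Psi\circ\beta_v=\beta_{v\oplus t}.
\end{equation}
Define the \emph{suspension} $\sigma:K_*(B(Z))\to K_*(B(Z\times\R))$ to be $\Psi_*$ in case (A), and the external product with the generator $b\in K^1(\R)$ in case (T). It commutes with extension by zero.

\begin{lem}\label{lem:euler}
In both cases, each continuous section $v$ of $E$ with compact zero set has an \emph{Euler class} $e(v)\in K_d(B(Z))$. It is invariant under isomorphisms of Euclidean bundles (of spin bundles in case \textup{(T)}), and has the following properties.
\begin{enumerate}
\item[(a)] If $Z'\subset Z$ is closed, then $e(v)$ restricts to $e(v|_{Z'})$.
\item[(b)] If $Z'\subset Z$ is open and contains the zeros of $v$, then $e(v)$ is the extension by zero of $e(v|_{Z'})$.
\item[(c)] $e(v)$ is unchanged by homotopies of $v$ whose zeros stay in a compact set.
\item[(d)] $\sigma e(v)=e(v\oplus t)$.
\item[(e)] If $Z=\R^n$, $E$ is trivial and $v(x)=x$, then $K_*(B(Z))$ is infinite cyclic with generator $e(v)$.
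\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case} (A). A \emph{cutoff} for $v$ is a continuous function $\chi\ge0$ on $Z$, positive on the zeros of $v$, such that $\{\chi\ge\varepsilon|v|\}$ is compact for every $\varepsilon>0$. The last condition is automatic if $\chi$ has compact support, and it holds for $\chi=1$ if $v$ is proper. The section $v/\chi$ is proper on $Z_\chi=\{\chi>0\}$. Let $e(v)$ be the image of a fixed generator of $K_1(\S)=\Z$ under
\[
\beta_{v/\chi}:\S\to B(Z_\chi)\subset B(Z).
\]
The segment joining two cutoffs is a cutoff on $Z\times[0,1]$, so it gives a homotopy of $*$-homomorphisms. Hence $e(v)$ does not depend on $\chi$.

For (a), restrict $\chi$. For (b), take $\chi$ compactly supported in $Z'$. For (c), use one compactly supported $\chi$ along the whole homotopy. In (d), properties (b) and (c) allow us to replace $(Z,v)$ by $(Z_\chi,v/\chi)$. Then $v$ and $v\oplus t$ are proper, and (d) follows from \eqref{eq:prod}. Property (e) is Theorem \ref{thm:bott}.

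\emph{Case} (T). Let $\lambda_E\in K^n(E,E\setminus Z)$ be the Atiyah--Bott--Shapiro class, in representable $K$-theory. It is natural for spin bundles, restricts to a generator on each fiber, and satisfies $\lambda_{E\oplus\R}=\lambda_E\times b$; see \cite{ABS64} and \cite[IV.5]{Kar78}. The class $v^*\lambda_E\in K^n(Z,Z\setminus v^{-1}(0))$ has compact support, so it defines $e(v)\in K_n(C_0(Z))$. Properties (a)--(c) are naturality, excision and homotopy invariance. Properties (d) and (e) are the product formula and the normalization of $\lambda_E$.
\end{proof}

\section{The Diagonal Class and Poincar\'e Duality}

For separable nuclear $C^*$-algebras $A$ and $B$, the Kasparov product over $A$ gives the \emph{slant product}
\[
K_d(A\otimes B)\times KK^j(A,\C)\to K_{d+j}(B),\qquad(\theta,z)\mapsto\theta/z.
\]
It is natural in $A$ and $B$, and $\theta/1=\theta$ when $A=\C$. The boundary maps of an extension of such algebras are Kasparov products with the class of the extension. By associativity, for extensions in the first and second variable respectively,
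\begin{equation}\label{eq:slant}
\bigl((\partial\otimes1)\theta\bigr)/z=\pm\,\theta/\partial z,\qquad
\bigl((1\otimes\partial)\theta\bigr)/z=\pm\,\partial(\theta/z).
\end{equation}
Likewise, the slant product commutes up to sign with the external product by $b$. See \cite[\S\S18.9, 19.5]{Bla98}. Here and below, $\pm$ denotes a sign depending only on degrees.

For a Hausdorff space $X$ whose compact subsets are metrizable, set $K^c_j(X)=\varinjlim K_j(Y)$, the limit over compact $Y\subset X$. This is a homotopy functor, because a homotopy carries $Y\times[0,1]$ into a compact set.

Now let $X$ be a Riemannian $n$-manifold without boundary, spin in case (T). Give $X$ the bundle $TX$, and give $X\times X$ its pullback under the second projection. Thus $B(X)$ is $\A(X)$ or $C_0(X)$, and
\[
B(G\times F)=C_0(G)\otimes B(F)
\]
for locally closed $G,F\subset X$. Let $\Delta\subset X\times X$ be the diagonal.

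\begin{dfn}
A \emph{radial field} is a smooth section $v(y,x)\in T_xX$, defined near $\Delta$ and vanishing on $\Delta$, such that the derivative $L_y:T_yX\to T_yX$ of $v(y,\cdot)$ at $y$ is symmetric and positive definite for every $y$.
\end{dfn}

An example is $v(y,x)=-\exp_x^{-1}(y)$, for which $L_y=I$. In a chart,
\[
v(y,x)=L_y(x-y)+O(|x-y|^2)
\]
locally uniformly. So $\Delta$ has an open neighborhood $N$ on which $v$ vanishes only along $\Delta$.

\begin{dfn}
Let $T\subset X\times X$ be locally closed, with $T\cap\Delta$ compact. The \emph{diagonal class} $\theta(T)\in K_d(B(T))$ is the extension by zero of $e(v|_{N\cap T})$.
\end{dfn}

By Lemma \ref{lem:euler}(b), this does not depend on $N$. Radial fields form a convex set, and one $N$ serves for a whole segment of them, so by (c) it does not depend on $v$ either. Properties (a) and (b) give two rules.
\begin{enumerate}
\item[(R1)] If $T'\subset T$ is closed, then $\theta(T)$ restricts to $\theta(T')$.
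\item[(R2)] If $T'\subset T$ is open and contains $T\cap\Delta$, then $\theta(T)$ is the extension by zero of $\theta(T')$.
\end{enumerate}
For open $U\subset X$, define
\[
D_U:K^c_j(U)\to K_{j+d}(B(U)),\qquad D_U(z)=\theta(Y\times U)/z,
\]
where $z\in K_j(Y)$ and $Y\subset U$ is compact. This is well defined by (R1), and it commutes with inclusions of open sets by (R2).

\begin{thm}[Poincar\'e duality]\label{thm:dual}
In both cases, $D_X$ is an isomorphism.
\end{thm}

\begin{proof}
Call an open set $U$ \emph{good} if $D_U$ is bijective in both degrees.

\emph{Step 1: an open set $U$ diffeomorphic to $\R^n$ is good.} The group $K^c_*(U)$ is infinite cyclic, generated by the class of a point $y$, whose image is $\theta(\{y\}\times U)$. Identify $(U,y)$ with $(\R^n,0)$ and trivialize $TU$ as a Euclidean (or spin) bundle. By Lemma \ref{lem:euler}(b) and (c), the image is $e(\ell)$, where $\ell:\R^n\to\R^n$ is the invertible linear part of $v(y,\cdot)$. Taking $\ell$ as the coordinate on $U$, we see from (e) that this class freely generates $K_*(B(U))$.

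\emph{Step 2: if $U$, $V$ and $O=U\cap V$ are good, so is $W=U\cup V$.} For compact sets $Y_1\subset U$ and $Y_2\subset V$, put
\[
Y=Y_1\cup Y_2,\qquad Y_0=Y_1\cap Y_2,\qquad G=Y\setminus Y_1,\qquad F=W\setminus U.
\]
There are extensions
\[
0\to C_0(G)\to C(Y_2)\to C(Y_0)\to0,\qquad 0\to B(O)\to B(V)\to B(F)\to0.
\]
The Mayer--Vietoris sequences for $K_*(Y)$ and $K_*(B(W))$ have connecting maps $z\mapsto\partial(z|_G)$ and $a\mapsto\partial(a|_F)$. As $Y_1$ and $Y_2$ grow, $Y_0$ and $Y$ are cofinal among the compact subsets of $O$ and $W$. So the first sequence becomes, in the limit, a Mayer--Vietoris sequence for $K^c_*(W)$. By the five lemma, it suffices to prove
\begin{equation}\label{eq:mv}
\partial\bigl((D_Wz)|_F\bigr)=\pm D_O\bigl(\partial(z|_G)\bigr),\qquad z\in K_j(Y).
\end{equation}

The set $Y_1\times F$ misses $\Delta$. By (R1) and (R2), the restriction of $\theta(Y\times W)$ to $Y\times F$ is therefore the extension by zero of $\theta(G\times F)$. Hence
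\begin{equation}\label{eq:res}
(D_Wz)|_F=\theta(G\times F)/(z|_G).
\end{equation}
Next consider $T=(Y_2\times V)\setminus(Y_0\times F)$, which meets $\Delta$ in a copy of the compact set $Y_2$. The complement in $T$ of the open set $G\times O$ is the disjoint union of the closed sets $Y_0\times O$ and $G\times F$. This gives an extension
\[
0\to B(G\times O)\to B(T)\to B(Y_0\times O)\oplus B(G\times F)\to0.
\]
The two summands have preimages $B(Y_2\times O)$ and $B(G\times V)$, so the boundary map is $\partial\otimes1$ on the first and $1\otimes\partial$ on the second. It kills the image of $\theta(T)$, so by (R1)
\[
(\partial\otimes1)\,\theta(Y_0\times O)+(1\otimes\partial)\,\theta(G\times F)=0.
\]
Taking the slant product with $z|_G$, and using \eqref{eq:slant} and \eqref{eq:res}, gives \eqref{eq:mv}.

\emph{Step 3: $X$ is good.} An increasing union of good sets is good, since both sides commute with such unions. Together with Step 2 and induction on the number of sets, this shows that if a family of good sets is closed under pairwise intersection, then every countable union of its members is good. Apply this first to the open boxes in one chart, including the empty box. By Step 1, every open subset of a chart is good. Now apply it to the family of all open subsets of charts.
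\end{proof}

We turn to hypersurfaces. Let $\phi:X\times\R\to X'$ be a diffeomorphism onto an open subset $U$ of a Riemannian manifold $(X',g')$, and put $\iota(x)=\phi(x,0)$. Give $X\times\R$ the product metric. By polar decomposition, there is a unique automorphism $P$ of $T(X\times\R)$, symmetric and positive definite for $\phi^*g'$, such that
\[
J_\phi=d\phi\circ P:T(X\times\R)\to TU
\]
is an isometry. In case (T), assume that $X'$ is spin and that $J_\phi$ preserves the spin structures. Then $J_\phi$ induces a $*$-homomorphism
\[
\phi_*:B(X\times\R)\cong B(U)\subset B(X').
\]

\begin{prop}\label{prop:gysin}
In both cases, $\phi_*\circ\sigma\circ D_X=\pm D_{X'}\circ\iota_*$.
\end{prop}

\begin{proof}
Take a radial field $v$ on $X$ with derivative $I$. Then
\[
v'\bigl((y,s),(x,t)\bigr)=v(y,x)\oplus(t-s)
\]
is a radial field on $X\times\R$ with derivative $I$, and it equals $v\oplus t$ at $s=0$. For compact $Y\subset X$, Lemma \ref{lem:euler}(d) therefore gives
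\[
\sigma\,\theta(Y\times X)=\theta\bigl((Y\times\{0\})\times(X\times\R)\bigr).
\]
The isometry $J_\phi$ carries $v'$ to a field on $U$ with derivative $d\phi\circ P\circ d\phi^{-1}$. This is symmetric and positive definite for $g'$, so the new field is again radial. Identifying $Y$ with $\iota(Y)$ and using (R2), we obtain
\[
(1\otimes\phi_*)\,\sigma\,\theta(Y\times X)=\theta(\iota(Y)\times X').
\]
Now take the slant product with $z\in K_j(Y)$.
\end{proof}

\section{Fredholm Filtrations and their Direct Limits}

We recall the definitions from \cite[\S\S3--5]{DT06}. Let $\E$ be a separable infinite-dimensional real Hilbert space, and let $GL_\K(\E)$ be the group of invertible compact perturbations of the identity. A \emph{Fredholm manifold} is a connected, separable, paracompact smooth manifold $M$ modeled on $\E$, with an atlas whose coordinate changes have derivatives in $GL_\K(\E)$.

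\begin{dfn}\label{def:filt}
A \emph{Fredholm filtration} of $M$ is a chain $M_k\subset M_{k+1}\subset\cdots$ of topologically closed submanifolds, with $\dim M_n=n$ and dense union, such that:
\begin{enumerate}
\item[(F1)] the normal bundle $\nu M_n$ of $M_n$ in $M_{n+1}$ is trivial;
\item[(F2)] the normal bundle of $M_n$ in $M$ is trivial;
\item[(F3)] the map $M_\infty=\varinjlim M_n\to M$ is a homotopy equivalence.
\end{enumerate}
It is \emph{augmented} by choosing diffeomorphisms $\phi_n$ from $\nu M_n$ onto open sets $U_n\subset M_{n+1}$, extending the inclusions $\iota_n:M_n\to M_{n+1}$.
\end{dfn}

As in \cite[Cor 5.9]{DT06}, condition (F2) refers to the Fredholm structure: it says that $TM|_{M_n}\cong TM_n\oplus(M_n\times\E)$ as $GL_\K$-bundles. (For bare Hilbert bundles the condition would be empty, by Kuiper's theorem \cite{Kui65}.) We use it only in Lemma \ref{lem:spin}.

Give each $M_n$ the metric induced by $g$, and fix any unit section of $\nu M_n$. A unit section of a line bundle is parallel for every metric connection. So the Riemannian manifold $\nu M_n$ of \cite{DT06} is the product $M_n\times\R$, and the Thom $*$-homomorphism defined there is $\Psi$. The isomorphism $\A(\nu M_n)\cong\A(U_n)$ used there is the one induced by $J_{\phi_n}$. Thus the connecting maps defining $\A(M,g,\F)$ are
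\[
(\phi_n)_*\circ\Psi:\A(M_n)\to\A(M_{n+1}).
\]
The Gysin maps defining $K^{\infty-j}(M,\F)$ are the product with $b$ followed by extension by zero along $\phi_n$. In both cases, therefore, \emph{the connecting map on $K$-theory is $(\phi_n)_*\circ\sigma$}.

\section{Spin Structures and the Main Theorem}

\subsection{Compatible spin structures}
For $1\le q\le\infty$, consider the orthogonal operators on $\E$ that differ from $I$ by an operator of Schatten class $q$ (a compact operator if $q=\infty$). Let $SO_q(\E)$ be the identity component of this group, and let $\Spin_q(\E)$ be its universal cover. A $\Spin_q$-structure on $M$ lifts the structure group of $TM$ along
\[
\Spin_q(\E)\to SO_q(\E)\to GL_\K(\E).
\]

\begin{lem}\label{lem:spin}
If $M$ has a $\Spin_q$-structure, then the $M_n$, $n\ge\max(k,3)$, have spin structures such that every $J_{\phi_n}$ preserves spin structures.
\end{lem}

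\begin{proof}
By Palais \cite[Thm B]{Pal65}, the inclusion $\varinjlim GL(n,\R)\to GL_\K(\E)$ is a homotopy equivalence. So the Stiefel--Whitney classes extend to $GL_\K$-bundles, and (F2) gives $w_i(TM_n)=w_i(TM)|_{M_n}$. Since $\Spin_q(\E)$ is connected and simply connected, its classifying space is $2$-connected. Hence $w_1(TM)$ and $w_2(TM)$ vanish. Each $M_n$ is therefore orientable, and has a spin structure for each orientation.

It remains to choose these compatibly. Pulling back by $J_{\phi_n}$ and removing the factor $\R$ takes orientations and spin structures on $M_{n+1}$ to ones on $M_n$. The orientations of $M_n$ form a torsor under $H^0(M_n;\Z_2)$. For a fixed orientation, the isomorphism classes of spin structures form a torsor under $H^1(M_n;\Z_2)$. These groups, being $\Hom(H_i(M_n),\Z_2)$, are compact Hausdorff in the topology of pointwise convergence. The maps between the torsors are equivariant for restriction of cohomology classes, and hence continuous. An inverse limit of nonempty compact Hausdorff spaces is nonempty. Apply this first to the orientations and then to the spin structures.
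\end{proof}

\subsection{$K$-homology of the filtration}
The next lemma is \cite[Prop 5.12]{DT06}. The direct argument, mentioned there as a heuristic, needs only one observation about compact sets.

\begin{lem}\label{lem:lim}
The inclusions induce an isomorphism $\varinjlim K^c_j(M_n)\cong K^c_j(M)$.
\end{lem}

\begin{proof}
Every compact subset of $M_\infty$ lies in some $M_n$. Otherwise it would contain an infinite set meeting each $M_n$ in finitely many points, and such a set is closed and discrete in $M_\infty$. Thus $K^c_j(M_\infty)=\varinjlim K^c_j(M_n)$. By (F3) and homotopy invariance, $K^c_j(M_\infty)\cong K^c_j(M)$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work either in case (A), or in case (T) with the spin structures of Lemma \ref{lem:spin}. Discarding finitely many $M_n$ does not change the limits. Put $d_n=1$ in case (A) and $d_n=n$ in case (T). In the diagram
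\[
\xymatrix@C=4pc{
K^c_j(M_n)\ar[r]^{(\iota_n)_*}\ar[d]_{D_{M_n}} & K^c_j(M_{n+1})\ar[d]^{D_{M_{n+1}}}\\
K_{j+d_n}(B(M_n))\ar[r]^-{(\phi_n)_*\circ\sigma} & K_{j+d_{n+1}}(B(M_{n+1}))
}
\]
the vertical maps are isomorphisms by Theorem \ref{thm:dual}, and the square commutes up to sign by Proposition \ref{prop:gysin}. Changing the signs of the $D_{M_n}$ successively, we get an isomorphism of direct systems.

By Lemma \ref{lem:lim}, the top row has limit $K^c_j(M)$. In case (A), the bottom row has limit $K_{j+1}(\A(M,g,\F))$, by continuity of $K$-theory. This proves (i). In case (T), we have $K_{j+n}(C_0(M_n))=K^{n-j}(M_n)$, so the bottom row has limit $K^{\infty-j}(M,\F)$. Together with (i), this proves (ii).
\end{proof}

\begin{cor}
For every Riemannian Fredholm manifold $M$, the groups $K_*(\A(M,g,\F))$ depend only on the homotopy type of $M$.
\end{cor}

The spin hypothesis cannot be dropped from the remaining isomorphism.

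\begin{example}
Let $M=\R P^2\times\E$ with the product Fredholm structure, filtered by $M_n=\R P^2\times\R^{n-2}$. Then $K^{\infty-1}(M,\F)=K^1(\R P^2)=0$, whereas Theorem \ref{thm:main}(i) gives
\[
K_0(\A(M,g,\F))\cong K_1(\R P^2)\cong\Z_2.
\]
\end{example}

\end{document}
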